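\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\el}{\ensuremath{\mathcal{E\!L}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\On}{\mathfrak{O}}
\newcommand{\Ons}{\mathfrak{O}_s}
\newcommand{\Onr}{\mathfrak{O}_r}
\newcommand{\Wn}{\mathfrak{W}^n}
\newcommand{\Con}{\mathit{Con}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\subeq}{\sqsubseteq^\emptyset}
\newcommand{\susu}{\succ^{\mathit{sub}}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Qm}{\mathcal{Q}}
\newcommand{\Xm}{\mathcal{X}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Tight Bounds for Repairing Description Logic Ontologies by Iterated Weakening}
\author{Claude}
\date{Autonomous unpublished manuscript}

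\begin{document}
\maketitle

\begin{abstract}
A gentle repair removes an unwanted consequence from an ontology by weakening axioms
instead of deleting them. Since weakening can create new justifications, the procedure
has to be iterated. Baader, Kriegel, Nuradiansyah, and Pe\~naloza bounded the number
of iterations by an exponential function of the number $n$ of refutable axioms, and
left open whether exponentially many can be needed. We show that $n$ iterations and
$n(n+1)/2$ replacements of axioms always suffice, independently of the logic and of
the weakening method. Both bounds are exact: on an \el{} ontology of size $O(n^2)$,
they are attained by every run that uses maximally strong weakenings. On the same
ontology, every such run of the variant that treats one justification at a time has
$2^n-1$ iterations, which is the exact worst case for this variant. Finally, we prove
that doubly exponential time is sufficient and necessary for a complete run with
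maximally strong weakenings on \el{} TBoxes.
\end{abstract}

\section{Introduction}

Ontologies written in a Description Logic (DL) describe an application domain by
axioms, from which a reasoner derives further statements. When a derived statement
is wrong, or must be kept secret, the ontology has to be changed. The usual way of
locating the cause is to compute the \emph{justifications} of the statement, that is,
the minimal sets of axioms entailing it \cite{ScCo03,BaPS07}. Deleting a hitting set
of the justifications then removes the statement \cite{Reit87}, together with all
correct information that depends on the deleted axioms.

The \emph{gentle repair algorithm} of Baader, Kriegel, Nuradiansyah, and Pe\~naloza
\cite{BKNP18} limits this loss by replacing the axioms in the hitting set with weaker
ones. Consider, for instance, the axioms
$$
\begin{array}{l}
\mathit{Whale}\sqsubseteq \mathit{Fish}\sqcap\exists\mathit{has}.\mathit{Gills}
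   \sqcap\exists\mathit{livesIn}.\mathit{Water},\\[.3em]
\exists\mathit{has}.\mathit{Gills}\sqsubseteq\mathit{Fish}.
\end{array}
$$
The only justification for $\mathit{Whale}\sqsubseteq\mathit{Fish}$ consists of the
first axiom, and dropping the conjunct $\mathit{Fish}$ destroys it. Now, however, the
two axioms together form a new justification. A second iteration, which drops the
gills, removes the consequence and retains the fact that whales live in water. It is
shown in \cite[Theorem~7]{BKNP18} that the number of iterations is at most exponential
in the number $n$ of refutable axioms. For a \emph{modified} algorithm, which treats
one justification per iteration, the same paper exhibits a run of exponential length
\cite[Proposition~9]{BKNP18}. The footnote preceding that proposition leaves open
whether the unmodified algorithm can have such runs.

Several other approaches to repairing by weakening have been studied. Lam et al.\
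\cite{Lam08} trace the parts of axioms that are responsible for a consequence.
Troquard et al.\ \cite{TC+18} use refinement operators, and for a randomized procedure
of this kind Confalonieri et al.\ \cite{CG+22} prove termination with probability one.
Gentle repairs have also been related to pseudo-contractions in belief change
\cite{MGSW19,Baad23}. Another line of work constructs optimal repairs in the DL \el{}
directly, for quantified ABoxes \cite{BKKN21} and for TBoxes whose left-hand sides are
kept fixed \cite{Krie22}. Closest to the present paper is the work of Kriegel
\cite{Krie22}, who also shows that the maximally strong weakenings of one \el{} axiom
in one justification can be computed in exponential time, where \cite{BKNP18} had a
non-elementary bound. This concerns a single weakening step. For the number of
iterations under unrestricted weakening, we know of no improvement on the exponential
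bound.

In this paper, we determine the number of iterations exactly. Our first result is that
the gentle repair algorithm stops after at most $n$ iterations, in which it replaces
at most $n(n+1)/2$ axioms. This answers the question of \cite{BKNP18}, and it requires
no restriction on the logic or on the way axioms are weakened. The reason is visible
in the example: the new justification is larger than the old one. We then consider
the algorithms that treat up to $k$ justifications per iteration, and bound their
number of iterations by $n+(2^n-1-n)/k$. Our second result is a single family of \el{}
ontologies on which these bounds are attained, exactly for the unmodified and the
modified algorithm, and up to an additive term smaller than $n$ for every other $k$.
In contrast to the lower bound in \cite{BKNP18}, ours applies to \emph{every} run that
uses maximally strong weakenings. Hence no strategy for choosing justifications or
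axioms can avoid it. Finally, we address the cost of a complete run in \el{}. Applying
an exponential bound once per iteration would only give a tower of exponentials. We
show that doubly exponential time suffices, and that the unmodified algorithm can be
forced to produce an output of doubly exponential size.

\section{Basic definitions}

We first recall the DL \el{}, which is used in the examples and in
Section~\ref{sec:el}. We then fix the general setting for repairs, following
\cite{BKNP18}. Throughout, $[n]$ denotes the set $\{1,\ldots,n\}$.

\subsection{Description Logics}

\el{} \emph{concepts} are built from concept names and $\top$ using conjunction
$C\sqcap D$ and existential restriction $\exists r.C$, where $r$ is a role name. Every
concept is a conjunction of concept names and existential restrictions, called its
\emph{top-level conjuncts}; here $\top$ counts as the empty conjunction. The
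\emph{role depth} of a concept is the nesting depth of its existential restrictions.
A \emph{GCI} is an axiom $C\sqsubseteq D$, and a \emph{TBox} is a finite set of GCIs.

An \emph{interpretation} $\I$ has a non-empty domain $\Delta^\I$, and assigns a set
$A^\I\subseteq\Delta^\I$ to each concept name $A$ and a binary relation $r^\I$ to each
role name $r$. Moreover, $\top^\I=\Delta^\I$, $(C\sqcap D)^\I=C^\I\cap D^\I$, and
$(\exists r.C)^\I$ is the set of elements that have an $r^\I$-successor in $C^\I$. The
GCI $C\sqsubseteq D$ holds in $\I$ if $C^\I\subseteq D^\I$. A TBox \emph{entails} a GCI
if the GCI holds in all models of the TBox. Entailment is decidable in polynomial
time \cite{Bran04}. If $C\sqsubseteq D$ holds in all interpretations, we write
$C\subeq D$ and call $D$ a \emph{subsumer} of $C$. Subsumption has the following
structural description \cite{BaMo10}.

\begin{lemma}\label{lem:subs}
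We have $C\subeq D$ iff every concept name that is a top-level conjunct of $D$ is also
one of $C$, and for every top-level conjunct $\exists r.D'$ of $D$ there is a top-level
conjunct $\exists r.C'$ of $C$ with $C'\subeq D'$.
\end{lemma}

In particular, a subsumer of $C$ uses only names from $C$ and has at most the role
depth of $C$. Thus $C$ has finitely many subsumers up to equivalence. The lemma also
yields
\begin{equation}\label{eq:prime}
C_1\sqcap C_2\subeq\exists r.E\quad\mbox{iff}\quad
C_1\subeq\exists r.E\ \mbox{ or }\ C_2\subeq\exists r.E .
\end{equation}

\subsection{Repairing Ontologies}

In the general setting, an \emph{ontology} is a finite set of axioms of an arbitrary
language. We write $\Con(\On)$ for the set of consequences of $\On$, and
$\On\models\alpha$ for $\alpha\in\Con(\On)$. We require the usual properties of a
consequence operator: $\On\subseteq\Con(\On)$, and $\On'\subseteq\Con(\On)$ implies
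$\Con(\On')\subseteq\Con(\On)$. These are also used in \cite{BKNP18}, to ensure that
weakening creates no new consequences. As there, we assume that the language contains
a \emph{tautology}, i.e., an element of $\Con(\emptyset)$.

The input to a repair algorithm is an ontology $\On=\Ons\cup\Onr$, split into a
\emph{static} and a \emph{refutable} part, and an axiom $\alpha$ with
$\On\models\alpha$ and $\Ons\not\models\alpha$.

\begin{definition}
A \emph{repair} of $\On$ w.r.t.\ $\alpha$ is an ontology $\On'$ with
$\Con(\Ons\cup\On')\subseteq\Con(\On)\setminus\{\alpha\}$. A \emph{justification} is an
inclusion-minimal set $J\subseteq\Onr$ with $\Ons\cup J\models\alpha$. A \emph{hitting
set} of a family of justifications is a set that intersects each of them.
\end{definition}

Justifications are non-empty. If $H$ is an inclusion-minimal hitting set of a family,
then for each $\beta\in H$ the family contains a set $J$ with $J\cap H=\{\beta\}$.

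\section{Iterating Gentle Repairs}

The two algorithms of \cite{BKNP18} differ only in how many justifications they treat
at a time. We therefore describe them together, using a parameter
$k\in\{1,2,\ldots\}\cup\{\infty\}$.

\begin{definition}
An axiom $\gamma$ is \emph{weaker} than $\beta$ if
$\Con(\{\gamma\})\subsetneq\Con(\{\beta\})$. If $J$ is a justification and
$\beta\in J$, then $\gamma$ \emph{breaks $J$ at $\beta$} if
$\Ons\cup(J\setminus\{\beta\})\cup\{\gamma\}\not\models\alpha$.
\end{definition}

\paragraph{$k$-gentle repair algorithm:}
as long as $\Ons\cup\Onr\models\alpha$, perform the following iteration. Select $k$
justifications, or all of them if there are fewer than $k$, and choose a minimal
hitting set $H$ of the selected justifications. Replace each $\beta\in H$ in $\Onr$ by
a weaker axiom that breaks at $\beta$ every selected justification containing $\beta$.
When $\alpha$ is no longer entailed, output $\Onr$.

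\medskip
For $k=\infty$ this is the \emph{gentle repair algorithm}, and for $k=1$ it is the
\emph{modified gentle repair algorithm}. An iteration can always be carried out, since
by minimality of justifications a tautology is a possible replacement. As no
replacement adds consequences, the output is a repair.

To analyze a run, we use the labeling of axioms from the termination proof in
\cite{BKNP18}. Let $\Onr=\{\beta_1,\ldots,\beta_n\}$ with $n=|\Onr|$, and let
$\beta_j^{(i)}$ be the axiom that $\beta_j$ has become after $i$ iterations. We allow
different indices to carry the same axiom, since replacements may coincide. For
$K\subseteq[n]$ we put
$$
\On^{(i)}[K]:=\{\beta_j^{(i)}\mid j\in K\}
\quad\mbox{and}\quad
S_i:=\{K\subseteq[n]\mid \Ons\cup\On^{(i)}[K]\models\alpha\}.
$$
The run stops after $i$ iterations iff $S_i=\emptyset$, and $S_i$ never contains the
empty set.

\begin{lemma}\label{lem:step}
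Consider iteration $i+1$ of a run.
\begin{enumerate}
\item We have $S_{i+1}\subseteq S_i$.
\item If $\On^{(i)}[K]$ is a selected justification, then $K\in S_i\setminus S_{i+1}$.
\item If all justifications are selected, then every member of $S_{i+1}$ strictly
      contains a member of $S_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds since $\beta_j^{(i+1)}$ is a consequence of $\beta_j^{(i)}$.

For the second, let $J=\On^{(i)}[K]$. Clearly $K\in S_i$. Take $\beta\in J\cap H$, and
let $\gamma$ be its replacement. For $j\in K$, either $\beta_j^{(i)}=\beta$ and
$\beta_j^{(i+1)}=\gamma$, or $\beta_j^{(i+1)}$ follows from
$\beta_j^{(i)}\in J\setminus\{\beta\}$. Thus all of $\Ons\cup\On^{(i+1)}[K]$ follows from
$\Ons\cup(J\setminus\{\beta\})\cup\{\gamma\}$, which does not entail $\alpha$. Hence
$K\notin S_{i+1}$.

For the third, let $K\in S_{i+1}\subseteq S_i$, and suppose that $K$ is minimal in
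$S_i$. Every proper subset of $\On^{(i)}[K]$ has the form $\On^{(i)}[K']$ with
$K'\subsetneq K$. Therefore $\On^{(i)}[K]$ is a justification. It is selected, and so
the second statement gives $K\notin S_{i+1}$, a contradiction.
\end{proof}

The exponential bound of \cite{BKNP18} rests on the fact that each iteration removes
one set from $S_i$. The third statement says that the unmodified algorithm removes all
minimal sets at once, and this leads to a linear bound.

\begin{theorem}\label{thm:linear}
Let $n=|\Onr|$, and let $\mu\geq1$ be the least cardinality of a justification in the
input ontology. Every run of the gentle repair algorithm stops with a repair after at
most $n-\mu+1\leq n$ iterations. In total, it performs at most
$\binom{n-\mu+2}{2}\leq n(n+1)/2$ replacements.
\end{theorem}

\begin{proof}
All members of $S_0$ have at least $\mu$ elements. By induction and
Lemma~\ref{lem:step}(3), all members of $S_i$ have at least $\mu+i$ elements. If
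iteration $i+1$ takes place, then $S_i\neq\emptyset$, and thus $\mu+i\leq n$. This
proves the bound on the number of iterations.

Let $H$ be the hitting set of iteration $i+1$. Since $H$ is minimal and non-empty,
there is a justification $J$ with $|J\cap H|=1$. Choosing one index for each axiom of
$J$ yields a member of $S_i$, and hence $|J|\geq\mu+i$. Both $H$ and $J$ are subsets of
the current refutable part, which has at most $n$ axioms. Consequently,
$$
|H|\leq n-|J|+1\leq n-\mu-i+1 .
$$
Summing over $i=0,\ldots,n-\mu$ gives the bound on the number of replacements.
\end{proof}

The theorem does not need the weakening relation to be well-founded, and the bounds do
not depend on the size of the axioms. The next example, which extends a two-axiom
example from \cite{BKNP18}, shows that $n$ iterations can occur even without roles and
without a static part.

\begin{example}
Let $\Ons=\emptyset$, let $\alpha$ be $A\sqsubseteq B_1$, and let
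$$
\Onr=\{A\sqsubseteq B_1\sqcap\ldots\sqcap B_n\}\cup
     \{B_{j+1}\sqsubseteq B_j\mid 1\leq j<n\}.
$$
Suppose that the first axiom has been weakened to
$A\sqsubseteq B_i\sqcap\ldots\sqcap B_n$. The only justification then consists of this
axiom and the GCIs $B_{j+1}\sqsubseteq B_j$ with $j<i$. Deleting the conjunct $B_i$
breaks it. Proceeding in this way gives a run with $n$ iterations.
\end{example}

Since there may be exponentially many justifications \cite{BaPS07}, finite values of
$k$ are of interest as well. They can be handled by the counting argument that Graham
\cite{Grah66} used for list scheduling.

\begin{theorem}\label{thm:k}
Let $n=|\Onr|$. A run of the $k$-gentle repair algorithm selects at most $2^n-1$
justifications in total. For finite $k$, it stops with a repair after at most
$$
n+\left\lfloor\frac{2^n-1-n}{k}\right\rfloor
$$
iterations.
\end{theorem}

\begin{proof}
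Distinct justifications of one iteration have distinct index sets. By
Lemma~\ref{lem:step}(1,2), each selected justification thus permanently removes its
own member of $S_0$, and $|S_0|\leq 2^n-1$. This proves the first claim.

Let $f$ be the number of iterations that select all justifications, and $g$ the number
of the remaining ones. Each of the latter selects exactly $k$ justifications, and so
$f+kg\leq2^n-1$. As long as $S_i\neq\emptyset$, the least cardinality of a member of
$S_i$ lies in $[n]$ and never decreases. By Lemma~\ref{lem:step}(3), an iteration that
selects all justifications increases this number or ends the run. Hence $f\leq n$, and
$$
f+g\;\leq\; f+\frac{2^n-1-f}{k}\;\leq\; n+\frac{2^n-1-n}{k}.
$$
The claim follows since $f+g$ is an integer.
\end{proof}

\section{Maximally Strong Weakenings of \el{} Axioms}\label{sec:el}

A run can always be ended quickly by replacing axioms with tautologies. Lower bounds
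are therefore most informative for runs that weaken as little as possible. In this
section, $\On$ is an \el{} TBox and $\alpha$ is a GCI. We use the weakening relation
$\susu$ of \cite{BKNP18}, which generalizes right-hand sides:
$$
(C\sqsubseteq D)\susu(C\sqsubseteq E)\quad\mbox{if}\quad
D\subeq E\ \mbox{ and }\ \{C\sqsubseteq E\}\not\models C\sqsubseteq D .
$$
The following is Definition~18 of \cite{BKNP18}, adapted to several justifications as
indicated there.

\begin{definition}
Let $\beta$ belong to the hitting set of an iteration. A GCI $\gamma$ is
\emph{admissible} for $\beta$ if $\beta\susu\gamma$ and $\gamma$ breaks at $\beta$ every
selected justification containing $\beta$. It is a \emph{maximally strong weakening}
of $\beta$ if, in addition, no admissible $\delta$ satisfies $\delta\susu\gamma$. A run
is \emph{strong} if all its replacements are maximally strong weakenings.
\end{definition}

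\begin{lemma}\label{lem:adm}
Let $\beta=(C\sqsubseteq D)$ belong to the hitting set of an iteration.
\begin{enumerate}
\item $C\sqsubseteq E$ is admissible iff $D\subeq E$ and $C\sqsubseteq E$ breaks at
      $\beta$ every selected justification containing $\beta$.
\item An admissible GCI whose right-hand side is $\subeq$-minimal among those of all
      admissible GCIs is maximally strong. In particular, strong runs exist.
\item If $C\sqsubseteq E$ is maximally strong, $C\sqsubseteq E'$ is admissible, and
      $E'\subeq E$, then the two GCIs entail each other.
\end{enumerate}
\end{lemma}

\begin{proof}
Some selected justification contains $\beta$, and a GCI that breaks it at $\beta$
cannot entail $\beta$. This gives (1). If
$(C\sqsubseteq E')\susu(C\sqsubseteq E)$, then $E'$ is strictly subsumed by $E$, which
gives the first part of (2). A minimal right-hand side exists because
$C\sqsubseteq\top$ is admissible and $D$ has finitely many subsumers up to equivalence.
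In (3), the GCI $C\sqsubseteq E'$ clearly entails $C\sqsubseteq E$. If the converse
failed, we would have $(C\sqsubseteq E')\susu(C\sqsubseteq E)$.
\end{proof}

\subsection{Lower Bounds on the Number of Iterations}

Our aim is an ontology in which every non-empty set of refutable axioms must be
selected as a justification at some point. The idea is that $\alpha$ should follow
exactly when some non-empty set of axioms is supported by each of its members. Any
member can withdraw its support from one set without affecting larger sets, and a
maximally strong weakening does no more than that. The static part searches for a
supported set by computing a greatest fixed point in $n$ rounds.

Fix $n\geq1$. We use the role names $r,s_1,\ldots,s_n$ and the concept names
$B,M_0,M_1$, $A_j$, $Y_{j,t}$, and $Z_t$ for $j,t\in[n]$. In addition, $Z_0$ stands for
$\top$. For $j\in[n]$, $X\subseteq[n]$, and a concept $E$, let
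\begin{gather*}
G_j(E):=\exists s_j.\bigl(\exists r.(M_0\sqcap E)\sqcap\exists r.(M_1\sqcap E)\bigr),\\
C_X:=\bigsqcap_{i\in[n]\setminus X}A_i,\qquad F_{j,X}:=G_j(C_X).
\end{gather*}
The two markers $M_0,M_1$ are only needed in Section~\ref{sec:size}. By
Lemma~\ref{lem:subs},
\begin{equation}\label{eq:mono}
F_{j,X}\subeq F_{j,X'}\quad\mbox{iff}\quad C_X\subeq C_{X'}\quad\mbox{iff}\quad
X\subseteq X'.
\end{equation}
The ontology $\Wn$ has the $n$ refutable axioms $\top\sqsubseteq F_{j,\emptyset}$ for
$j\in[n]$. Its static part $\Ons$ consists of the GCIs
$$
A_j\sqsubseteq Y_{j,t},\qquad
G_j(Z_{t-1})\sqsubseteq Y_{j,t},\qquad
Y_{1,t}\sqcap\ldots\sqcap Y_{n,t}\sqsubseteq Z_t,\qquad
Y_{j,n}\sqsubseteq B
$$
for all $j,t\in[n]$. The unwanted consequence is $\alpha:=(\top\sqsubseteq B)$. Note
that $\Wn$ has size $O(n^2)$ and role depth two.

A \emph{$j$-concept} is a subsumer of $F_{j,\emptyset}$. For example, every $F_{j,X}$ is
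a $j$-concept. Given $K\subseteq[n]$ and $j$-concepts $D_j$ for $j\in K$, we call a set
$X\subseteq K$ \emph{supported} if $X\neq\emptyset$ and $D_j\subeq F_{j,X}$ for all
$j\in X$.

\begin{lemma}\label{lem:support}
\begin{enumerate}
\item For $j$-concepts $D$ and $E$, we have
      $\{\top\sqsubseteq D\}\models\top\sqsubseteq E$ iff $D\subeq E$.
\item Let $K\subseteq[n]$, and let $D_j$ be a $j$-concept for each $j\in K$. Then
      $\Ons\cup\{\top\sqsubseteq D_j\mid j\in K\}\models\alpha$ iff $K$ has a supported
      subset.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $K$ and the $D_j$, we define an interpretation $\I$ whose domain $\Delta$
consists of $\top$ and all subconcepts of the $D_j$. For
$A\in\{M_0,M_1,A_1,\ldots,A_n\}$ and $j\in K$, let
\begin{align*}
A^\I&:=\{E\in\Delta\mid A\mbox{ is a top-level conjunct of }E\},\\
r^\I&:=\{(E,E')\in\Delta^2\mid \exists r.E'\mbox{ is a top-level conjunct of }E\},\\
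s_j^\I&:=\Delta\times\{E'\mid \exists s_j.E'\mbox{ is a top-level conjunct of }D_j\}.
\end{align*}
For $j\notin K$, let $s_j^\I:=\emptyset$. Call a concept \emph{basic} if it uses only
the names $M_0,M_1,A_1,\ldots,A_n$, and $r$. Induction on basic concepts $L$, using
Lemma~\ref{lem:subs}, shows that $E\in L^\I$ iff $E\subeq L$ for all $E\in\Delta$. Hence
$(\exists s_j.L)^\I$ is $\Delta$ if $j\in K$ and $D_j\subeq\exists s_j.L$, and it is empty
otherwise. Every $j$-concept is a conjunction of such restrictions. For $j\in K$ and
every $j$-concept $E$, we thus have
\begin{equation}\label{eq:model}
E^\I=\Delta\ \mbox{ if }D_j\subeq E,\qquad E^\I=\emptyset\ \mbox{ otherwise.}
\end{equation}
In particular, $\I$ satisfies $\top\sqsubseteq D_j$ for all $j\in K$. Taking $K=\{j\}$
and $D_j=D$ proves the only-if direction of (1), and the other direction is trivial.

For (2), assume first that $X\subseteq K$ is supported. In any model of the ontology
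in question, all elements belong to $F_{j,X}$ for every $j\in X$. We show by induction
on $t$ that $C_X\sqsubseteq Z_t$ holds in this model. This is trivial for $t=0$. If it
is true for $t-1$, then for $j\in X$ all elements belong to $G_j(Z_{t-1})$, and thus to
$Y_{j,t}$. For $j\notin X$, the elements of $C_X$ belong to $A_j$, and thus to $Y_{j,t}$.
This yields $C_X\sqsubseteq Z_t$. The step $t=n$ also shows that all elements belong to
$Y_{j,n}$ for $j\in X$. Since $X\neq\emptyset$, the model satisfies $\alpha$.

Now assume that $K$ has no supported subset. Define
$$
X_0:=[n],\qquad X_t:=\{j\in K\mid D_j\subeq F_{j,X_{t-1}}\}\quad(t\in[n]).
$$
By (\ref{eq:mono}) and induction, $X_0\supseteq X_1\supseteq\ldots\supseteq X_n$. If $X_n$
were non-empty, one of these $n$ inclusions would be an equality $X_{t-1}=X_t$, and
$X_t$ would be supported. Thus $X_n=\emptyset$. We extend $\I$ by
$$
Y_{j,t}^\I:=\begin{cases}\Delta&\mbox{if }j\in X_t,\\ A_j^\I&\mbox{otherwise,}\end{cases}
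\qquad Z_t^\I:=C_{X_t}^\I,\qquad B^\I:=\Delta\setminus\{\top\}.
$$
The equation for $Z_t$ is also valid for $t=0$. By construction,
$A_j\sqsubseteq Y_{j,t}$ and $Y_{1,t}\sqcap\ldots\sqcap Y_{n,t}\sqsubseteq Z_t$ hold in
$\I$. The set $G_j(Z_{t-1})^\I=F_{j,X_{t-1}}^\I$ is empty unless $j\in X_t$, by
(\ref{eq:model}) for $j\in K$ and by $s_j^\I=\emptyset$ for $j\notin K$. Hence
$G_j(Z_{t-1})\sqsubseteq Y_{j,t}$ holds. Finally, $X_n=\emptyset$ gives
$Y_{j,n}^\I=A_j^\I\subseteq B^\I$. So $\I$ is a model of
$\Ons\cup\{\top\sqsubseteq D_j\mid j\in K\}$ that violates $\alpha$.
\end{proof}

The lemma shows that $\Ons\not\models\alpha$ and $\Wn\models\alpha$. During a strong run
on $\Wn$, the $j$-th refutable axiom always has the form $\top\sqsubseteq D_j$ for a
$j$-concept $D_j$. We identify sets of axioms with their index sets; the next proof
shows that this is unambiguous. At any point between two iterations, let $\Pm$ be the
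family of justifications selected so far. Let $\Pm_j$ consist of those that contain
$j$ and were selected in an iteration with $j\in H$. Since $H$ is a hitting set,
$\Pm=\Pm_1\cup\ldots\cup\Pm_n$.

\begin{lemma}\label{lem:inv}
Before and after each iteration of a strong run of the $k$-gentle repair algorithm on
$\Wn$, the following holds.
\begin{enumerate}
\item[(a)] For all $j\in[n]$ and all $j$-concepts $E$, we have $D_j\subeq E$ iff there is
           no $J\in\Pm_j$ with $E\subeq F_{j,J}$.
\item[(b)] Every non-empty subset of a member of $\Pm$ belongs to $\Pm$.
\item[(c)] The justifications are exactly the minimal ones among the non-empty subsets
           of $[n]$ that do not belong to $\Pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first derive (c) from (a) and (b). By (a) and (\ref{eq:mono}), we have
$D_j\subeq F_{j,X}$ iff $X$ is not contained in a member of $\Pm_j$. A non-empty set
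$X\notin\Pm$ is not contained in any member of $\Pm$, by (b), and is thus supported. A
set $X\in\Pm$ belongs to $\Pm_j$ for some $j\in X$, and is thus not supported. So the
supported sets are exactly the non-empty sets outside $\Pm$. If there is such a set,
then $[n]$ is one. In this case, each $D_j$ contains $s_j$ and no other $s_i$, and so the
$n$ axioms are distinct. Now (c) follows from Lemma~\ref{lem:support}(2).

We prove (a) and (b) by induction. Initially, $\Pm=\emptyset$ and
$D_j=F_{j,\emptyset}$, and both statements hold. Assume that they hold before some
iteration. By (c), all non-empty proper subsets of a selected justification are already
in $\Pm$. Hence (b) is preserved. For $j\notin H$, neither $D_j$ nor $\Pm_j$ changes.

Let $j\in H$, and let $\Qm$ be the family of selected justifications containing $j$. In
the following, $D_j$ and $\Pm_j$ denote the values before the iteration.

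\medskip\noindent
\emph{\textbf{Claim:}} If $D_j\subeq E$ and $J\in\Qm$, then $\top\sqsubseteq E$ breaks
$J$ at the $j$-th axiom iff $E\not\subeq F_{j,J}$.

\smallskip\noindent
\emph{Proof of claim.} The only supported subset of $J$ is $J$ itself. Replacing $D_j$
by $E$ creates no new supported sets, and $J$ remains supported iff $E\subeq F_{j,J}$.
The claim thus follows from Lemma~\ref{lem:support}(2).

\medskip
Let $\top\sqsubseteq D_j'$ be the replacement chosen by the run. We must prove (a) for
$D_j'$ and $\Pm_j\cup\Qm$. For $J\in\Qm$, the claim gives $D_j'\not\subeq F_{j,J}$. The same
is true for $J\in\Pm_j$, since $D_j\subeq D_j'$ and, by (a), $D_j\not\subeq F_{j,J}$. Hence
no subsumer $E$ of $D_j'$ satisfies $E\subeq F_{j,J}$ for some $J\in\Pm_j\cup\Qm$.

Conversely, let $E$ be a $j$-concept with $E\not\subeq F_{j,J}$ for all
$J\in\Pm_j\cup\Qm$. Then $D_j\subeq E$ by (a), and thus $D_j\subeq D_j'\sqcap E$. By
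(\ref{eq:prime}), we have $D_j'\sqcap E\not\subeq F_{j,J}$ for all $J\in\Qm$. The claim and
Lemma~\ref{lem:adm}(1) show that $\top\sqsubseteq D_j'\sqcap E$ is admissible. By
Lemma~\ref{lem:adm}(3), it is entailed by the maximally strong weakening
$\top\sqsubseteq D_j'$. Now Lemma~\ref{lem:support}(1) yields $D_j'\subeq E$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $n\geq1$, and consider strong runs on $\Wn$ and $\alpha$.
\begin{enumerate}
\item Every strong run of the gentle repair algorithm has exactly $n$ iterations, and
      its $i$-th iteration replaces exactly $n-i+1$ axioms. It thus performs
      $n(n+1)/2$ replacements.
\item Every strong run of the modified gentle repair algorithm has exactly $2^n-1$
      iterations.
\item For finite $k$, every strong run of the $k$-gentle repair algorithm has at least
      $\max\{n,\lceil(2^n-1)/k\rceil\}$ iterations.
\end{enumerate}
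\end{theorem}

\begin{proof}
By Lemma~\ref{lem:inv}(c), a strong run selects each of the $2^n-1$ non-empty subsets of
$[n]$ exactly once, and it selects a set only after all its non-empty proper subsets
have been selected in earlier iterations. This proves (2) and (3). For $k=\infty$, it
follows by induction that iteration $i$ selects exactly the $i$-element subsets of
$[n]$. A set hits all of them iff its complement in $[n]$ has fewer than $i$ elements.
Hence every minimal hitting set has $n-i+1$ elements, which proves (1).
\end{proof}

Together with Theorems~\ref{thm:linear} and~\ref{thm:k}, this shows that the worst-case
number of iterations is exactly $n$ for the unmodified algorithm and exactly $2^n-1$
for the modified one. For the other values of $k$, the two bounds differ by less
than $n$.

\subsection{The Cost of a Complete Run}\label{sec:size}

A small number of iterations does not make a run cheap, since weakening can enlarge
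axioms. The ontologies $\Wn$ show that breaking many justifications at once can cause a
doubly exponential blow-up, which later iterations do not undo.

\begin{proposition}\label{prop:size}
Let $n\geq2$ and $p=\lfloor\sqrt{n/2}\rfloor$. The output of every strong run of the
gentle repair algorithm on $\Wn$ contains a GCI whose right-hand side has at least
$2^{2^{p-1}}$ distinct top-level conjuncts.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:lower}(1), iteration $\lceil n/2\rceil$ replaces
$\lfloor n/2\rfloor+1$ axioms, whereas the last $p$ iterations together perform only
$p(p+1)/2\leq p^2\leq\lfloor n/2\rfloor$ replacements. So there is an index $j$ whose
axiom is replaced for the last time in an iteration $\ell$ with
$\lceil n/2\rceil\leq\ell\leq n-p$. Let $\Xm$ be the family of $\ell$-element subsets of
$[n]$ that contain $j$. For $q:=n-\ell$ we have $p\leq q\leq n/2$, and thus
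$$
|\Xm|=\binom{n-1}{q}\geq\binom{2q-1}{q}=\frac12\binom{2q}{q}\geq2^{q-1}\geq2^{p-1}.
$$
At the end of the run, $\Xm\subseteq\Pm_j$, and all members of $\Pm_j$ have at most
$\ell$ elements. For each function $f:\Xm\to\{0,1\}$, consider the $j$-concept
$$
E_f:=\exists s_j.\bigsqcap_{J\in\Xm}\exists r.(M_{f(J)}\sqcap C_J).
$$
If $E_f\subeq F_{j,X}$, then by Lemma~\ref{lem:subs} and (\ref{eq:mono}) the set $X$
contains two sets $J_0,J_1\in\Xm$ with $f(J_0)=0$ and $f(J_1)=1$. Then $|X|>\ell$, and so
$X\notin\Pm_j$. Lemma~\ref{lem:inv}(a) therefore gives $D_j\subeq E_f$ for the final
right-hand side $D_j$.

By Lemma~\ref{lem:subs}, each $E_f$ subsumes a top-level conjunct of $D_j$. Suppose that
$E_f$ and $E_g$ subsume the same conjunct $\exists s_j.L$, where $f(J)\neq g(J)$. Then
$L$ is subsumed by both $\exists r.(M_0\sqcap C_J)$ and $\exists r.(M_1\sqcap C_J)$, and
thus $D_j\subeq F_{j,J}$. Since $J\in\Pm_j$, this contradicts Lemma~\ref{lem:inv}(a).
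Hence $D_j$ has at least $2^{|\Xm|}$ distinct top-level conjuncts.
\end{proof}

It remains to show that a run need not cost more than two exponentials. The idea is
to generalize a right-hand side until the GCI holds in suitable countermodels of
$\alpha$; repairs based on countermodels are also discussed in \cite{Krie22}. What
prevents a tower of exponentials is that left-hand sides never change. As a result,
the size of the countermodels can be bounded in terms of the \emph{input}, however
large the current axioms are. We use two standard tools: filtration \cite{BlRV01}, and
the product construction known from least common subsumers \cite{BaKM99}.

Let $N$ be the length of the input $\On,\alpha$, and let $\Sigma$ be the set of its
subconcepts. Then $N$ bounds $|\Sigma|$, $|\Onr|$, and the role depth. Call a GCI
$C\sqsubseteq E$ a \emph{$\Sigma$-GCI} if $C\in\Sigma$ and $E$ uses only names from the
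input. All axioms occurring in a strong run are $\Sigma$-GCIs. For a non-empty set
$\Theta$ of subsets of $\Sigma$, let $\I_\Theta$ be the interpretation with domain $\Theta$
in which a concept name $A$ denotes $\{t\in\Theta\mid A\in t\}$ and a role name $r$
denotes
$$
\{(t,u)\in\Theta^2\mid \mbox{for all }\exists r.E\in\Sigma:\
   E\in u\mbox{ implies }\exists r.E\in t\}.
$$

\begin{lemma}\label{lem:filt}
For every interpretation $\I$ that violates $\alpha$, there is a $\Theta$ such that
$\I_\Theta$ violates $\alpha$ and satisfies all $\Sigma$-GCIs that hold in $\I$.
\end{lemma}

\begin{proof}
Let $\tp(d):=\{E\in\Sigma\mid d\in E^\I\}$ and $\Theta:=\{\tp(d)\mid d\in\Delta^\I\}$. The
map $\tp$ preserves role edges and the concept names of the input. Hence $d\in E^\I$
implies $\tp(d)\in E^{\I_\Theta}$ for all $E$ built from names of the input. For
$E\in\Sigma$, the converse follows by induction on $E$. Indeed, if $\tp(d)$ has an
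$r$-successor $u\in E^{\I_\Theta}$ and $\exists r.E\in\Sigma$, then $E\in u$ by induction,
and thus $\exists r.E\in\tp(d)$. The other cases are immediate. Since $\tp$ is onto and
both sides of $\alpha$ belong to $\Sigma$, the two implications prove the lemma.
\end{proof}

For a concept $D$, a finite interpretation $\I$, and $d\in\Delta^\I$, the \emph{product}
$D\otimes(\I,d)$ is defined by recursion on $D$. It is the conjunction of
\begin{itemize}
\item all concept names $A$ that are top-level conjuncts of $D$ and satisfy
      $d\in A^\I$, and
\item all concepts $\exists r.(D'\otimes(\I,e))$ such that $\exists r.D'$ is a top-level
      conjunct of $D$ and $(d,e)\in r^\I$.
\end{itemize}

\begin{lemma}\label{lem:prod}
For all concepts $E$, we have $D\otimes(\I,d)\subeq E$ iff $D\subeq E$ and $d\in E^\I$.
\end{lemma}

\begin{proof}
We use induction on $E$. The cases of $\top$, concept names, and conjunctions are
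immediate. For $E=\exists r.E'$, Lemma~\ref{lem:subs} shows that the left-hand statement
holds iff $D'\otimes(\I,e)\subeq E'$ for some top-level conjunct $\exists r.D'$ of $D$
and some $r$-successor $e$ of $d$. By induction, this means that $D'\subeq E'$ for some
such $D'$ and that $e$ is an instance of $E'$ for some such $e$. This is the
right-hand statement.
\end{proof}

\begin{theorem}\label{thm:time}
Let $\On$ be an \el{} TBox and $\alpha$ a GCI, of total length $N$. For every $k$, and
for any given choices of justifications and hitting sets, a strong run of the
$k$-gentle repair algorithm can be computed in time $2^{2^{O(N)}}$. For $k=\infty$, there
are inputs on which every strong run needs time $2^{2^{\Omega(N^c)}}$, for a constant
$c>0$.
\end{theorem}

\begin{proof}
The lower bound follows from Proposition~\ref{prop:size}, since the length of $\Wn$ is
polynomial in $n$.

For the upper bound, let $\beta=(C\sqsubseteq D)$ be an axiom to be replaced, and let
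$J_1,\ldots,J_\ell$ be the selected justifications containing it. Consider any tuple
$\Theta_1,\ldots,\Theta_\ell$ such that each $\I_{\Theta_i}$ is a model of
$\Ons\cup(J_i\setminus\{\beta\})$ and violates $\alpha$. Starting with $D$, we successively
form the products with all pairs $(\I_{\Theta_i},t)$ for which $t$ is an instance of $C$
in $\I_{\Theta_i}$. We call the resulting concept $D^*$ a \emph{candidate}. By
Lemma~\ref{lem:prod}, every concept $E$ satisfies
\begin{equation}\label{eq:cand}
D^*\subeq E\quad\mbox{iff}\quad D\subeq E\ \mbox{ and }\ C\sqsubseteq E
\mbox{ holds in }\I_{\Theta_1},\ldots,\I_{\Theta_\ell}.
\end{equation}
Taking $E=D^*$ and using Lemma~\ref{lem:adm}(1), we see that $C\sqsubseteq D^*$ is
admissible. Conversely, let $C\sqsubseteq E$ be admissible. For each $i$, some model of
$\Ons\cup(J_i\setminus\{\beta\})\cup\{C\sqsubseteq E\}$ violates $\alpha$, and by
Lemma~\ref{lem:filt} we may take it to be of the form $\I_{\Theta_i}$. By
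(\ref{eq:cand}), the corresponding candidate satisfies $D^*\subeq E$. Thus candidates
exist, and by Lemma~\ref{lem:adm}(2) every $\subeq$-minimal candidate yields a maximally
strong weakening. We compute all candidates and use a minimal one.

Each $\I_\Theta$ has at most $2^N$ elements. A product with it therefore multiplies the
number of existential restrictions in a concept by at most $(2^N)^N$. It increases
neither the role depth nor the number of concept names in a conjunction. By
Theorem~\ref{thm:k}, the whole run selects fewer than $2^N$ justifications, and each of
them accounts for at most $2^N$ products applied to a given right-hand side. Hence every
candidate in the run arises from an input concept by at most $4^N$ products. It has at
most $N\cdot2^{N^24^N}$ existential restrictions, and so its length is $2^{2^{O(N)}}$.

For each replacement, there are at most $(2^{2^N})^{2^N}$ tuples to inspect. The
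justifications of an iteration can be found by testing at most $2^N$ sets of axioms,
and there are fewer than $2^N$ iterations. Model checking, subsumption, and entailment
take time polynomial in the size of the objects involved. Altogether, the run takes time
$2^{2^{O(N)}}$.
\end{proof}

Working with candidates loses no weakenings. By Lemma~\ref{lem:adm}(3), every maximally
strong weakening of $\beta$ is logically equivalent to $C\sqsubseteq D^*$ for some
candidate $D^*$.

\section{Conclusions}

We have replaced the exponential bound on the number of iterations of the gentle repair
algorithm by the exact value $n$, and have shown that the exact value for the modified
algorithm is $2^n-1$. The two algorithms thus differ exponentially in the number of
replacements, namely $n(n+1)/2$ against $2^n-1$. This matters in particular if each
replacement has to be approved by a user. The difference already occurs in \el{}, and
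for maximally strong weakenings it does not depend on the choices made during a run.

The price of the linear bound is that one replacement may have to break exponentially
many justifications. For $\susu$, this can make the output doubly exponential, while
optimal fixed-premise repairs can be computed in exponential time \cite{Krie22}.

Two questions remain. For intermediate values of $k$, we have determined the worst-case
number of iterations only up to an additive term smaller than $n$. In addition, our
lower bounds for all strong runs use a static part, and we do not know whether they
persist if every axiom is refutable.

\begin{thebibliography}{99}

\bibitem{Baad23}
F.~Baader.
Optimal repairs in ontology engineering as pseudo-contractions in belief change.
In \emph{Proc.\ SAC 2023}. ACM, 2023.

\bibitem{BKKN21}
F.~Baader, P.~Koopmann, F.~Kriegel, and A.~Nuradiansyah.
Computing optimal repairs of quantified ABoxes w.r.t.\ static \el{} TBoxes.
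In \emph{Proc.\ CADE-28}. Springer, 2021.

\bibitem{BKNP18}
F.~Baader, F.~Kriegel, A.~Nuradiansyah, and R.~Pe\~naloza.
Repairing description logic ontologies by weakening axioms.
arXiv:1808.00248, 2018. Conference version: Making repairs in description logics more
gentle, in \emph{Proc.\ KR 2018}. Statement numbers refer to the arXiv version.

\bibitem{BaKM99}
F.~Baader, R.~K\"usters, and R.~Molitor.
Computing least common subsumers in description logics with existential restrictions.
In \emph{Proc.\ IJCAI 1999}, 1999.

\bibitem{BaMo10}
F.~Baader and B.~Morawska.
Unification in the description logic \el{}.
\emph{Logical Methods in Computer Science}, 6(3), 2010.

\bibitem{BaPS07}
F.~Baader, R.~Pe\~naloza, and B.~Suntisrivaraporn.
Pinpointing in the description logic $\el^+$.
In \emph{Proc.\ KI 2007}. Springer, 2007.

\bibitem{BlRV01}
P.~Blackburn, M.~de~Rijke, and Y.~Venema.
\emph{Modal Logic}. Cambridge University Press, 2001.

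\bibitem{Bran04}
S.~Brandt.
Polynomial time reasoning in a description logic with existential restrictions, GCI
axioms, and---what else?
In \emph{Proc.\ ECAI 2004}, 2004.

\bibitem{CG+22}
R.~Confalonieri, P.~Galliani, O.~Kutz, D.~Porello, G.~Righetti, and N.~Troquard.
Almost certain termination for $\mathcal{ALC}$ weakening.
In \emph{Proc.\ EPIA 2022}. Springer, 2022.

\bibitem{Grah66}
R.~L. Graham.
Bounds for certain multiprocessing anomalies.
\emph{Bell System Technical Journal}, 45(9):1563--1581, 1966.

\bibitem{Krie22}
F.~Kriegel.
Optimal fixed-premise repairs of \el{} TBoxes.
In \emph{Proc.\ KI 2022}. Springer, 2022. Extended version: LTCS-Report 22-04,
TU Dresden.

\bibitem{Lam08}
J.~S.~C. Lam, D.~Sleeman, J.~Z. Pan, and W.~Vasconcelos.
A fine-grained approach to resolving unsatisfiable ontologies.
\emph{Journal on Data Semantics}, 10:62--95, 2008.

\bibitem{MGSW19}
V.~B. Matos, R.~Guimar\~aes, Y.~D. Santos, and R.~Wassermann.
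Pseudo-contractions as gentle repairs.
In \emph{Description Logic, Theory Combination, and All That}. Springer, 2019.

\bibitem{Reit87}
R.~Reiter.
A theory of diagnosis from first principles.
\emph{Artificial Intelligence}, 32(1):57--95, 1987.

\bibitem{ScCo03}
S.~Schlobach and R.~Cornet.
Non-standard reasoning services for the debugging of description logic terminologies.
In \emph{Proc.\ IJCAI 2003}, 2003.

\bibitem{TC+18}
N.~Troquard, R.~Confalonieri, P.~Galliani, R.~Pe\~naloza, D.~Porello, and O.~Kutz.
Repairing ontologies via axiom weakening.
In \emph{Proc.\ AAAI 2018}, 2018.

\end{thebibliography}
\end{document}
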